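# A short proof of the relative heat trace expansion on surfaces with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Aldana's small-time expansion of the relative heat trace for a conformal change $h=e^{2\varphi}g$ of a surface with cusps. The proof uses no heat kernel estimates. For a remainder $O(t^\nu)$ it needs only $\varphi\in H^{\nu+1}$ and $\varphi=O(y^{-k})$ with $k>2\nu+1$, in place of $k\ge 5\nu+8$. No derivative of $\varphi$ has to decay. We also show that for $\nu\ge2$ the original statement omits a regularity assumption that cannot be dropped, and we determine the optimal remainder without it.

## 1. Introduction

Let $(M,g)$ be a connected complete surface consisting of a compact part and finitely many cusps
$$\{(x,y): x\in\mathbb R/\mathbb Z,\ y\ge y_0\},\qquad g=y^{-2}(dx^2+dy^2).$$
We also write $y$ for a smooth function $\ge1$ on $M$ that equals the cusp coordinate outside a compact set. Laplacians are nonnegative, and $K$ is the Gauss curvature. We write $\varphi\in H^m$ if $\nabla^j\varphi\in L^2(M,g)$ for $0\le j\le m$. The area is finite, so bounded derivatives suffice for this.

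For real $\varphi\in C^\infty(M)$ put $h=e^{2\varphi}g$. The relative heat trace is
$$\Theta(t)=\Theta_\varphi(t)=\operatorname{Tr}\big(e^{\varphi}e^{-t\Delta_h}e^{-\varphi}-e^{-t\Delta_g}\big).$$

### Previous results

Müller [7, 8] obtained heat trace expansions and relative determinants for exact cusps. Aldana [2, Theorem 2.1] proved that the operator above is trace class if $\varphi$, $|\nabla\varphi|$ and $\Delta_g\varphi$ are $O(y^{-k})$ for some $k>0$. Her main theorem [2, Theorem 3.6] states that, for an integer $\nu\ge1$,
$$\Theta(t)=\sum_{j=0}^{\nu}a_jt^{j-1}+O(t^\nu)\qquad(t\to0)\tag{1}$$
under the following hypothesis.

> **(A$_\nu$)** The functions $\varphi$, $|\nabla\varphi|$, $\Delta_g\varphi$ are $O(y^{-5\nu-8})$. If $\nu\ge3$, also $|\nabla^\ell\varphi|=O(y^{-(5\nu-11)})$ for $2\le\ell\le\nu$.

She deduces the existence of the relative determinant, and Polyakov's formula, for decay $O(y^{-11})$.

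Her proof uses Gaussian bounds for several heat kernels and their derivatives, a glued parametrix, Duhamel integrals for Dirichlet problems on the cusp, and the structure of the higher heat invariants. It also uses *bounded geometry* of the lift of $h$ to the universal cover of the cusp, to make the local heat expansion uniform [2, proof of Proposition 3.4]. That step relies on bounds for the covariant derivatives of $K_h$, which (A$_\nu$) does not supply.

I know of no other proof of this theorem. Albin, Aldana and Rochon [1] use Vaillant's heat calculus to treat a different class of conformal factors, including some of size $1/y$. Finski [5] proves an anomaly formula when both metrics have exact cusps. For compactly supported Schrödinger potentials, Smith and Zworski [13] and Smith [12] relate finite heat expansions to Sobolev regularity.

### What is new

**Theorem.** *Let $\varphi\in C^\infty(M)$ be real, with $\varphi=O(y^{-k})$.*

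1. *If $k>0$, then $e^{\varphi}e^{-t\Delta_h}e^{-\varphi}-e^{-t\Delta_g}$ is trace class for all $t>0$.*
2. *If $m\ge2$ is an integer, $k>2m-1$ and $\varphi\in H^m$, then*
$$\Theta(t)=\sum_{j=0}^{m}a_jt^{j-1}+o(t^{m-1})\qquad(t\to0).$$

With $m=\nu+1$ this gives (1), together with one further coefficient. It contains Corollaries 3.7 and 3.8 of [2]. Its exact relation to the main theorem of [2] is as follows.

**Corollary.** *Assume (A$_\nu$).*

- *(a) If $\nu=1$, then (1) holds.*
- *(b) If $\nu\ge2$, then (1) holds provided $\nabla^{\nu+1}\varphi\in L^2$. This proviso is automatic under the bounded geometry used in [2]. It suffices that $\nabla_h^jK_h$ be bounded for $j\le\nu-1$.*
- *(c) If $\nu\ge2$, then without any proviso (1) holds with remainder $o(t^{\nu-1})$.*

In §7 we show that the remainder in (c) is optimal. Thus for $\nu\ge2$ the statement in [2] is false if read literally. Part (b) proves it under less than its proof uses, and part (c) gives the best remainder that its printed hypotheses allow.

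The proof of the Theorem consists of three lemmas. A Euclidean Sobolev inequality gives all the trace class bounds. Differentiating along $e^{2u\varphi}g$ turns $\Theta$ into an ordinary trace containing the decaying factor $\varphi$. Each dyadic piece of this trace is then computed in a Fourier basis. The error in that computation is a product of two residuals, so $m$ derivatives give $2m$ powers of $\sqrt t$.

The ingredients are classical. The conformal variation is that of Polyakov and of Osgood–Phillips–Sarnak [9]; in [2] it is used only after the expansion has been proved. Weighted Hilbert–Schmidt factorizations also appear in [2]. The symbol recursion is Seeley's [11]. The two-residual identity is known in numerical analysis as adjoint error correction [10]. Gagliardo–Nirenberg inequalities are applied to heat traces in [12, 13].

## 2. Preliminaries

Put $h_u=e^{2u\varphi}g$ and $\Delta_u=\Delta_{h_u}=e^{-2u\varphi}\Delta_g$ for $0\le u\le1$. Since $\varphi$ is bounded, these metrics are complete and their $L^2$ norms are uniformly equivalent. The operators $\Delta_u$ have a common domain, with core $C_c^\infty(M)$. Constants implied by $\lesssim$ depend only on $(M,g)$, $m$ and a bound for $\sup|\varphi|$.

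**Charts.** Let $\mathbb T_L=\mathbb R^2/(L\mathbb Z\times\mathbb Z)$, and let $D=-\partial_1^2-\partial_2^2$ be the flat Laplacian. Dilation by $L=2^{-\ell}$ maps the cusp band $\{2^{\ell-3}<y<2^\ell\}$ onto $\{1/8<y<1\}\subset\mathbb T_L$, and preserves the formula for $g$. Cover the rest of $M$ by finitely many small isothermal discs, placed in $\mathbb T_1$.

This gives a cover of bounded multiplicity by relatively compact conformal charts $V_n\subset\mathbb T_{L_n}$. We have $\sum L_n<\infty$, and the original function $y$ is comparable to $1/L_n$ on $V_n$.

Choose a partition of unity $\theta_n$ and cutoffs $\chi_n,\tilde\chi_n$, all in $C_c^\infty(V_n;[0,1])$, with $\chi_n=1$ near $\operatorname{supp}\theta_n$ and $\tilde\chi_n=1$ near $\operatorname{supp}\chi_n$. For all but finitely many $n$, take them to be the same three functions of the rescaled height. In the charts, these functions, the coefficient of $g$ and its reciprocal then have derivatives bounded uniformly in $n$. In particular, flat and covariant Sobolev norms on $V_n$ are uniformly equivalent.

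**Functional calculus.** Throughout, $F(\tau)$ is either $e^{-\tau}$ or $\tau e^{-\tau}$. Let $\Gamma=\{1+se^{\pm3\pi i/4}:s\ge0\}$, oriented upwards. For $\tau\ge0$,
$$|\lambda+\tau|\ge\tfrac12(1+\tau)\quad(\lambda\in\Gamma),\qquad F(\tau)=\int_\Gamma\frac{d\mu_F(\lambda)}{\lambda+\tau},\quad d\mu_F=\frac{F(-\lambda)\,d\lambda}{2\pi i}.\tag{2}$$
The measure $\mu_F$ decays exponentially along $\Gamma$.

**Standard facts.** We use Poisson summation, the identity $\operatorname{Tr}AB=\operatorname{Tr}BA$ for bounded operators whose two products are trace class, and two inequalities. The first is the interior estimate on a Euclidean disc:
$$|f(z)|^2\le C\rho^{-2}\int_{B(z,\rho)}\big(|f|^2+\rho^4|Df|^2\big).\tag{3}$$
The second is the Gagliardo–Nirenberg–Moser inequality [14, Ch. 13, §3] on $\mathbb T_1$:
$$\|\partial^{\gamma_1}f\cdots\partial^{\gamma_s}f\|_{L^2}\le C_{j,s}\|f\|_{L^\infty}^{s-1}\|f\|_{H^j}\qquad\Big(s\ge1,\ \sum|\gamma_i|\le j\Big).\tag{4}$$
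It holds on each $\mathbb T_{L_n}$ with the same constant, because lifting $f$ to $\mathbb T_1$ multiplies both sides by $L_n^{-1/2}$.

## 3. Trace class bounds and the variation formula

**Lemma 1.** *Let $\Delta=\Delta_u$ and $0<t\le1$. For every bounded function $w$,*
$$\|w(1+t\Delta)^{-1}\|_{\rm HS}^2\lesssim t^{-1}\int_M|w|^2(1+y\sqrt t)\,dA_g.\tag{5}$$
*If $\psi=O(y^{-k})$ with $k>0$, then $\psi(1+\Delta)^{-2}$ has trace norm bounded uniformly in $u$, and*
$$t\,|\operatorname{Tr}\psi F(t\Delta)|\lesssim\int_M|\psi|(1+y\sqrt t)\,dA_g.\tag{6}$$

*Proof.* Let $f\in\operatorname{Dom}\Delta$ and $z\in\operatorname{supp}\theta_n$. Apply (3) to the lift of $f$ to the plane, with $\rho=c\sqrt t$. For a small fixed $c$ the disc projects into $V_n$, and it covers each point at most $1+2\rho/L_n$ times. Hence
$$|f(z)|^2\lesssim t^{-1}\big(1+y(z)\sqrt t\big)\,\|(1+t\Delta)f\|^2 .$$
This bounds the $L^2$ norm of the kernel of $(1+t\Delta)^{-1}$ in its second variable. Integration in $z$ gives (5).

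Now take $w=y^{-k/2}$ and $G=(1+\Delta)^{-1}$. By (5), $wG$ is Hilbert–Schmidt. We have $|dw|+|\Delta w|\le C_kw$, and for $f\in C_c^\infty$ integration by parts gives
$$\|w\,df\|^2\le\|w\Delta f\|\,\|wf\|+2\|w\,df\|\,\|f\,dw\|.$$
So $\|w\,df\|\le C_k(\|wf\|+\|w\Delta f\|)$, and the product rule yields
$$\|(1+\Delta)(wf)\|\le C_k\big(\|wf\|+\|w(1+\Delta)f\|\big).$$
This extends to $\operatorname{Dom}\Delta$ by density. Apply it to $f=G^2e$, with $e$ running through an orthonormal basis. It follows that $(1+\Delta)wG^2$ is Hilbert–Schmidt. Hence $w^2G^2=wG\cdot(1+\Delta)wG^2$ is trace class, and so is $\psi G^2$.

Finally, write $F(t\Delta)=RBR$ with $R=(1+t\Delta)^{-1}$ and $\|B\|\lesssim1$. Then
$$|\operatorname{Tr}\psi F(t\Delta)|=|\operatorname{Tr}R\psi RB|\lesssim\big\||\psi|^{1/2}R\big\|_{\rm HS}^2,$$
and (6) follows from (5). ∎

**Lemma 2.** *Part 1 of the Theorem holds, and*
$$\Theta(t)=2\int_0^1\operatorname{Tr}\big(\varphi\,t\Delta_ue^{-t\Delta_u}\big)\,du.\tag{7}$$

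*Proof.* Fix $t>0$. Put $E=e^{-t\Delta_u}$, $R=(\lambda+t\Delta_u)^{-1}$ and $d\mu=e^\lambda d\lambda/2\pi i$. Cauchy's formula gives
$$\int_\Gamma R\,d\mu=E,\qquad\int_\Gamma\lambda R^2\,d\mu=(1-t\Delta_u)E.$$
Since $\partial_u\Delta_u=-2\varphi\Delta_u$, the resolvent identity gives $\partial_uR=2R\varphi\,t\Delta_uR=2R\varphi-2\lambda R\varphi R$. Therefore, in operator norm,
$$\partial_u\big(e^{u\varphi}Ee^{-u\varphi}\big)=e^{u\varphi}\Big(\varphi E+E\varphi-2\int_\Gamma\lambda R\varphi R\,d\mu\Big)e^{-u\varphi}.$$

By (2) and Lemma 1, the operators $\varphi E$, $E\varphi=(\varphi E)^*$ and $\varphi R^2$ have trace norms bounded uniformly in $u$ and $\lambda$. So does $R\varphi R$, by (5) with $w=|\varphi|^{1/2}$. The derivative is thus norm continuous in $u$ and bounded in trace norm. Its trace is
$$2\operatorname{Tr}\varphi E-2\operatorname{Tr}\varphi(1-t\Delta_u)E=2\operatorname{Tr}(\varphi\,t\Delta_uE).$$
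Integrate over $0\le u\le1$. ∎

## 4. The expansion in one chart

Fix $n$ and $u$, and drop them from the notation. Let $m\ge2$, and put
$$\psi=\theta\varphi,\qquad\sigma^2=L+\|\varphi\|_{H^m(V)}^2+L^{-2m}\|\varphi\|_{L^1(V)}.$$
The number $\sigma$ is finite for every $m$, since $\varphi$ is smooth and $V$ is relatively compact.

**Lemma 3.** *There are numbers $c_j$, continuous in $u$, with $|c_j|\lesssim\sigma^2$ and*
$$\Big|\,t\operatorname{Tr}\psi F(t\Delta)-\sum_{j=0}^{m-1}c_jt^j\Big|\lesssim\sigma^2t^m\qquad(0<t\le1).$$

*Proof.* In the chart write $h_u=\kappa^{-1}|dz|^2$, so that $\Delta=\kappa D$ and $\kappa\asymp1$. Put $\varepsilon=\sqrt t$ and $P=\lambda+\varepsilon^2\Delta$. This operator is symmetric for the bilinear pairing $(f,f')=\int_Mff'\,dA_{h_u}$. Let
$$e_\xi=e^{i\xi\cdot z/\varepsilon},\qquad\xi\in\Xi=2\pi\varepsilon\,(L^{-1}\mathbb Z\times\mathbb Z).$$
We have $\operatorname{Tr}\psi F(t\Delta)=\operatorname{Tr}\psi F(t\Delta)\chi$. Computing the latter trace in the orthonormal basis $L^{-1/2}e_\xi$ of $L^2(\mathbb T_L)$ gives
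$$t\operatorname{Tr}\psi F(t\Delta)=\frac{\varepsilon^2}{L}\sum_{\xi\in\Xi}\int_\Gamma(P^{-1}f,f')\,d\mu_F,\qquad f=\chi e_\xi,\quad f'=\kappa\psi e_{-\xi}.\tag{8}$$

**Step 1: approximate solutions.** Let $p=\lambda+\kappa|\xi|^2$. By (2), $|p|\gtrsim\langle\xi\rangle^2=1+|\xi|^2$. Since
$$P(e_\xi b)=e_\xi\big(pb-2i\varepsilon\kappa\,\xi\cdot\partial b+\varepsilon^2\kappa Db\big),$$
we define
$$b_{-1}=0,\qquad b_0=\frac{\chi}{p},\qquad b_j=\frac\kappa p\big(2i\xi\cdot\partial b_{j-1}-Db_{j-2}\big),\qquad v=e_\xi\sum_{j=0}^{m-1}\varepsilon^jb_j.$$
The residual is $r=f-Pv=\varepsilon^me_\xi(pb_m-\varepsilon\kappa Db_{m-1})$. For $w\in H^1$, one integration by parts gives
$$(r,w)=\varepsilon^m\int\big(\kappa^{-1}pb_m\,e_\xi w-\varepsilon\,\partial b_{m-1}\cdot\partial(e_\xi w)\big)\,dz.\tag{9}$$

Define $b'_j$, $v'$ and $r'=f'-Pv'$ in the same way, with $(\kappa\psi,-\xi)$ in place of $(\chi,\xi)$. From $P^{-1}f=v+P^{-1}r$ and $f'=Pv'+r'$ we obtain the key identity
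$$(P^{-1}f,f')=(v,f')+(r,v')+(P^{-1}r,r').\tag{10}$$

**Step 2: the size of the coefficients.** Let $q_j$ stand for any product $\partial^{\beta_0}\chi\,\partial^{\beta_1}\kappa\cdots\partial^{\beta_l}\kappa$ with $\sum|\beta_i|=j$. By induction, $b_j$ is a finite linear combination, with universal coefficients, of terms
$$\xi^\alpha p^{-l-1}q_j,\qquad|\alpha|=2l-j.\tag{11}$$
Indeed, a derivative preserves $2l-|\alpha|$, while multiplication by $\kappa\xi/p$ or $\kappa/p$ raises it by $1$ or $2$ respectively. The derivative $\partial b_j$ has the same form, with $q_{j+1}$ in place of $q_j$. The same statements hold for $b_j'$, with products $q'_j$ in which $\kappa\psi$ replaces $\chi$.

We claim that for $0\le j\le m$,
$$\|q_j\|_{L^2}\lesssim\sigma,\qquad\|q'_j\|_{L^2}\lesssim L^{m-j}\sigma,\qquad\|\psi q_j\|_{L^1}\lesssim L^{2m-j}\sigma^2.\tag{12}$$
To see this, let $\tilde\varphi=\tilde\chi\varphi$. Then $\|\tilde\varphi\|_{L^2}^2\lesssim\|\tilde\varphi\|_{L^1}\lesssim L^{2m}\sigma^2$ and $\|\tilde\varphi\|_{H^m}\lesssim\sigma$. Parseval's identity and Hölder's inequality give $\|\tilde\varphi\|_{H^j}\lesssim L^{m-j}\sigma$.

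Now $\kappa$ is $e^{-2u\varphi}$ times a function with bounded derivatives. By the product rule, $|q'_j|\lesssim\Pi$ and $|q_j|\lesssim1+\Pi$, where $\Pi$ is a finite sum of absolute values of products of the form in (4), built from $\tilde\varphi$. By (4), $\|\Pi\|_{L^2}\lesssim L^{m-j}\sigma$. The claim follows, since $\|1\|_{L^2}=L^{1/2}\le\sigma$ and
$$\|\psi q_j\|_{L^1}\lesssim\|\tilde\varphi\|_{L^1}+\|\tilde\varphi\|_{L^2}\|\Pi\|_{L^2}.$$

**Step 3: the terms of (10).** By (11) and (12),
$$\|pb_m\|_{L^2}+\langle\xi\rangle\|\partial b_{m-1}\|_{L^2}\lesssim\langle\xi\rangle^{-m}\sigma.$$
So (9) gives $|(r,w)|\lesssim\varepsilon^m\langle\xi\rangle^{-m}\sigma\,(\|w\|+\varepsilon\|dw\|)$. Equivalently,
$$\|(1+\varepsilon^2\Delta)^{-1/2}r\|\lesssim\varepsilon^m\langle\xi\rangle^{-m}\sigma.$$
The same bound holds for $r'$. Since $\|(1+\varepsilon^2\Delta)P^{-1}\|\le2$ by (2), we get
$$|(P^{-1}r,r')|\lesssim\varepsilon^{2m}\langle\xi\rangle^{-2m}\sigma^2.$$

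In the other two terms the exponentials cancel. By (9),
$$(v,f')+(r,v')=\sum_{j=0}^{m-1}\int\Big(\varepsilon^j\psi b_j+\varepsilon^{m+j}\kappa^{-1}pb_mb'_j-\varepsilon^{m+j+1}\partial b_{m-1}\cdot\partial b'_j\Big)dz.$$
This is a polynomial in $\varepsilon$ of degree at most $2m$. By (11), (12) and Cauchy–Schwarz, its coefficient of $\varepsilon^j$ is a finite sum of terms
$$\int\xi^\alpha p^{-l-1}Q(z)\,dz,\qquad l\ge0,\quad|\alpha|\equiv j\ (\mathrm{mod}\ 2),\quad\|Q\|_{L^1}\lesssim L^{2m-j}\sigma^2.$$
Integration against $\mu_F$ replaces $p^{-l-1}$ by $(-1)^lF^{(l)}(\kappa|\xi|^2)/l!$. The coefficient thus becomes a Schwartz function $S_j(\xi)$ that is independent of $\varepsilon$ and has the parity of $j$. Each of its Schwartz seminorms is $O(L^{2m-j}\sigma^2)$. Absorbing the term $j=2m$ into the error, we turn (8) into
$$t\operatorname{Tr}\psi F(t\Delta)=\frac{\varepsilon^2}{L}\sum_{\xi\in\Xi}\Big(\sum_{j=0}^{2m-1}\varepsilon^jS_j(\xi)+O\big(\varepsilon^{2m}\sigma^2\langle\xi\rangle^{-2m}\big)\Big).\tag{13}$$

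**Step 4: summation over $\xi$.** Put $c_j=(2\pi)^{-2}\int S_{2j}\,d\xi$. These numbers are continuous in $u$, and $|c_j|\lesssim L^{2m-2j}\sigma^2\le\sigma^2$.

Suppose first that $\varepsilon\le L$. The cells of $\Xi$ then have sides at most $2\pi$ and area $4\pi^2\varepsilon^2/L$. Since $m\ge2$, the errors in (13) add up to $O(\varepsilon^{2m}\sigma^2)$. Poisson summation gives
$$\frac{\varepsilon^2}{L}\sum_{\xi\in\Xi}S_j(\xi)=\frac1{4\pi^2}\sum_{\gamma\in L\mathbb Z\times\mathbb Z}\widehat{S_j}(\gamma/\varepsilon)=\frac1{4\pi^2}\int S_j\,d\xi+O\big((\varepsilon/L)^{2m}L^{2m-j}\sigma^2\big).$$
After multiplication by $\varepsilon^j$ this error is also $O(\varepsilon^{2m}\sigma^2)$. The integral vanishes for odd $j$, so the lemma holds in this case.

If $\varepsilon>L$, every term in the lemma is already small. We have $|c_j|t^j\lesssim\varepsilon^{2m}\sigma^2$, and (6) gives
$$t\,|\operatorname{Tr}\psi F(t\Delta)|\lesssim(\varepsilon/L)\,L^{2m}\sigma^2\le\varepsilon^{2m}\sigma^2.\qquad∎$$

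## 5. Proofs of the Theorem and the Corollary

*Proof of the Theorem.* Part 1 is in Lemma 2. For part 2, recall that $dA_g=y^{-2}dx\,dy$ in the cusps and $k>2m-1$. Hence
$$\sum_n\sigma_n^2\lesssim1+\|\varphi\|_{H^m}^2+\int_M|\varphi|\,y^{2m}\,dA_g<\infty.$$
Take $F(\tau)=\tau e^{-\tau}$. By (7), (6) and Lemma 3,
$$t\,\Theta(t)=2\int_0^1\sum_nt\operatorname{Tr}\theta_n\varphi F(t\Delta_u)\,du=2\int_0^1\sum_n\Big(\sum_{j=0}^{m-1}c_j(n,u)\,t^j+t^m\rho_{n,u}(t)\Big)du,$$
where $|c_j(n,u)|+|\rho_{n,u}(t)|\lesssim\sigma_n^2$. For fixed $n$ and $u$, Lemma 3 with $m+1$ in place of $m$ shows that $\rho_{n,u}(t)$ has a limit as $t\to0$. Dominated convergence finishes the proof. ∎

*Proof of the Corollary.* For $j\ge1$, Parseval's identity on $\mathbb T_{L_n}$ gives
$$\|\theta_n\varphi\|_{H^{j+1}}\le C\|(1+D)(\theta_n\varphi)\|_{H^{j-1}}\le C'\big(\|\Delta_g\varphi\|_{H^{j-1}(V_n)}+\|\varphi\|_{H^j(V_n)}\big).$$
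Square and sum. We see that $\varphi\in H^j$ and $\Delta_g\varphi\in H^{j-1}$ together imply $\varphi\in H^{j+1}$. In particular, (A$_\nu$) implies $\varphi\in H^{\max(\nu,2)}$. Now apply the Theorem with $m=\nu+1$ for (a) and (b), and with $m=\nu$ for (c).

For the last assertion of (b), note that (A$_\nu$) bounds $\nabla^j\varphi$ for $j\le\nu-1$. If $\nabla_h^jK_h$ is also bounded for these $j$, then $\Delta_g\varphi=e^{2\varphi}K_h-K_g$ has bounded derivatives up to order $\nu-1$. So $\Delta_g\varphi\in H^{\nu-1}$, and hence $\varphi\in H^{\nu+1}$. ∎

The remaining two sections are complements to the main result.

## 6. The coefficients and the determinant

To identify the coefficients we use the classical local heat expansion (see [6]). For $\psi\in C_c^\infty(M)$,
$$\operatorname{Tr}\psi e^{-t\Delta_h}\sim\sum_{j\ge0}t^{j-1}\int\psi\,U_j(h)\,dA_h,$$
where the $U_j$ are local invariants, $U_0=1/4\pi$ and $U_1=K_h/12\pi$. Applying $-t\partial_t$ changes $F=e^{-\tau}$ into $F=\tau e^{-\tau}$. For $\psi=\theta_n\varphi$ both traces have complete expansions by Lemma 3, so the expansion may be differentiated term by term. Thus
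$$a_j=2(1-j)\int_0^1\sum_n\int\theta_n\varphi\,U_j(h_u)\,dA_{h_u}\,du.\tag{14}$$
In particular $a_0=(A_h-A_g)/4\pi$ and $a_1=0$, where $A$ denotes area.

Following [8], let $\zeta(s)=\Gamma(s)^{-1}\int_0^\infty t^{s-1}\Theta(t)\,dt$ and $\det(\Delta_h,\Delta_g)=e^{-\zeta'(0)}$.

**Proposition 4.** *If $\varphi\in H^2$ and $\varphi=O(y^{-k})$ with $k>3$, then the relative determinant exists, and*
$$\log\det(\Delta_h,\Delta_g)=-\frac1{12\pi}\int_M\big(|\nabla\varphi|^2+2K_g\varphi\big)\,dA_g+\log\frac{A_h}{A_g}.$$

This is [2, Theorem 4.4] under weaker hypotheses. The constant $-\log A_g$ is omitted there.

*Proof.* Let $W(t)=\int_0^1\operatorname{Tr}\varphi e^{-t\Delta_u}\,du$, so that $\Theta=-2tW'$ by (7). The summation in §5, with $F=e^{-\tau}$, gives $W=a_0/(2t)+W_1+O(t)$. Since $K_{h_u}dA_{h_u}=(K_g+u\Delta_g\varphi)\,dA_g$,
$$W_1=\frac1{12\pi}\int_M\big(K_g\varphi+\tfrac12|\nabla\varphi|^2\big)\,dA_g.$$

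Zero is an isolated simple eigenvalue of $\Delta_g$ [7]. The Dirichlet integral is conformally invariant, so the $\Delta_u$ have a uniform spectral gap. By Lemma 1, $\Theta$ therefore decays exponentially as $t\to\infty$, and
$$W(\infty)=\int_0^1A_{h_u}^{-1}\int_M\varphi\,dA_{h_u}\,du=\tfrac12\log(A_h/A_g).$$
So $\zeta$ continues to the strip $|\operatorname{Re}s|<1$ as $\Gamma(s)^{-1}\int_0^\infty t^{s-1}(\Theta-a_0/t)\,dt$, and
$$\zeta'(0)=-2\int_0^\infty\Big(W-\frac{a_0}{2t}\Big)'dt=2W_1-2W(\infty).\qquad∎$$

## 7. The remainder in part (c) is optimal

**Proposition 5.** *Suppose $M$ has a cusp. Let $\nu\ge2$, and let $\omega(t)>0$ tend to $0$ as $t\to0$. There is a smooth $\varphi$, with $|\nabla^j\varphi|=O(y^{-k})$ for all $0\le j\le\nu$ and all $k$, such that no polynomial $T$ of degree at most $\nu$ satisfies*
$$t\,\Theta_\varphi(t)=T(t)+O\big(t^\nu\omega(t)\big).$$

Taking $\omega(t)=t$ shows that (A$_\nu$) alone does not imply (1).

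We use the known leading term of the heat invariants. On a closed surface,
$$\int U_\nu\,dA=\int\Big(d_\nu|\nabla^{\nu-2}K|^2+Q_\nu(K,\dots,\nabla^{\nu-3}K)\Big)dA,\qquad d_\nu\ne0,\tag{15}$$
where $Q_\nu$ is a universal polynomial expression. For $\nu=2$ the right side is $\frac1{60\pi}\int K^2dA$ [6]. For $\nu\ge3$ see [4]. Formula (15) is used in a similar way in [3], to produce large heat invariants.

*Proof.* Run the proof of Lemma 2 along the segment joining two decaying conformal factors $\varphi$ and $\varphi'$, and apply (6). For $0<t\le1$ this gives
$$t\,|\Theta_\varphi(t)-\Theta_{\varphi'}(t)|\le C\int_M|\varphi-\varphi'|\,y\,dA_g,\tag{16}$$
where $C$ depends only on $(M,g)$ and a bound for $|\varphi|$ and $|\varphi'|$.

Let $X$ be the Fréchet space of real smooth functions with the stated decay. Its seminorms are $\sup y^k|\nabla^j\varphi|$ for $j\le\nu$ and $k\in\mathbb N$, together with those of $C^\infty(M)$. Cutting off shows that $C_c^\infty(M)$ is dense in $X$.

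Let $X_N$ be the set of $\varphi\in X$ for which some polynomial $T$ of degree at most $\nu$, with coefficients in $[-N,N]$, satisfies
$$|t\,\Theta_\varphi(t)-T(t)|\le Nt^\nu\omega(t)\qquad(0<t\le1/N).\tag{17}$$
By (16) and compactness of the set of such polynomials, $X_N$ is closed.

Suppose the proposition fails. Then $X=\bigcup_NX_N$. By Baire's theorem, some $X_N$ contains a neighbourhood of some $\varphi_0\in C_c^\infty(M)$. A basic neighbourhood restricts derivatives of order greater than $\nu$ only on a compact set. Choose a small disc $B$ in a cusp, disjoint from that set and from $\operatorname{supp}\varphi_0$. For a sufficiently small nonzero real $\eta\in C_c^\infty(B)$, we then have
$$\varphi_s=\varphi_0+\delta_s\in X_N\quad\text{for all }s\ge1,\qquad\text{where }\delta_s=s^{-\nu}\eta\cos(sy).$$

By the Theorem, the polynomial in (17) for a compactly supported factor must be $\sum_{j\le\nu}a_jt^j$. By (16), $\Theta_{\varphi_s}(t)\to\Theta_{\varphi_0}(t)$ as $s\to\infty$. Hence every limit point of the polynomials for $\varphi_s$ satisfies (17) for $\varphi_0$. It follows that
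$$a_\nu(\varphi_s)\to a_\nu(\varphi_0).\tag{18}$$

On the other hand, (14) shows that $a_\nu(\varphi_s)-a_\nu(\varphi_0)=a_\nu(\delta_s)$, and that this number depends only on $g$ and $\delta_s$ in $B$. Embed $B$ isometrically in a closed surface. Formula (14) holds there too, and $\Theta$ is then a difference of ordinary heat traces. So $a_\nu(\delta_s)$ is the change in (15) when $g$ is replaced by $g_s=e^{2\delta_s}g$.

Since $\delta_s\to0$ in $C^{\nu-1}$, the change in the integral of $Q_\nu$ tends to $0$. From $K_{g_s}=e^{-2\delta_s}(K_g+\Delta_g\delta_s)$ we get
$$\nabla_{g_s}^{\nu-2}K_{g_s}=\nabla_g^{\nu-2}K_g-y^2\eta\cos^{(\nu)}(sy)\,dy^{\otimes(\nu-2)}+O(1/s).$$
The Riemann–Lebesgue lemma now gives
$$a_\nu(\delta_s)\to\frac{d_\nu}2\int_By^{2\nu}\eta^2\,dA_g\ne0,$$
which contradicts (18). ∎
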